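# Lipschitz dependence on the density in $L^1$ for stratified water waves of large amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Walsh proved that small, smoothly stratified periodic water waves depend continuously on the density in $L^\infty$. We prove Lipschitz dependence in $L^1$ on both the density and the Bernoulli function. The result holds for every nondegenerate periodic or solitary wave, with no restriction on the amplitude and no smoothness of the data. For data of bounded variation, $N$ homogeneous irrotational layers approximate the wave with error $O(N^{-2})$, and this rate is optimal. We verify nondegeneracy for all small non-laminar supercritical waves. For every stable density and every measurable current bounded away from stagnation, we also construct a curve of solitary waves that approaches stagnation and is nondegenerate outside a discrete set.

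## 1. Introduction

### 1.1. Known results

Chen and Walsh [CW] start from a small, non-laminar, supercritical periodic wave of elevation. Its density is $C^{1,\alpha}$, its period is long, and its Bernoulli function is that of a uniform current. They show that piecewise smooth stable densities close to the given one in $L^\infty$ carry nearby waves, with Lipschitz dependence in $W^{1,r}$, $r<\infty$. They ask for extensions to solitary waves and to general Bernoulli functions. To my knowledge theirs is still the best result of this kind.

In a channel, Turner [T] and Amick–Turner [AT] obtained layered waves as limits of smoothly stratified ones, and James [J] studied small waves near a two-layer stratification. Adim [A] proved an $N^{-2}$ rate for the multilayer approximation of a hydrostatic model with regular profiles. Fradin [F] proved convergence in the sharp stratification limit for the linear equations.

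Curves of solitary waves approaching stagnation were constructed by Chen, Walsh and Wheeler [CWW] for $C^{2+\alpha}$ density and current. Sinambela [S] constructed them for two $C^{8+\alpha}$ layers, and notes that finitely many layers can be treated in the same way. Global periodic two-layer branches are studied in [FMW].

### 1.2. The equations

Label the streamlines by $z\in[0,1]$ and write them as $y=z+w(x,z)$, with $(x,z)\in S=\mathbb R\times(0,1)$. Let the density be $\rho(z)$, the relative velocity $-U(z)(1,w_x)/(1+w_z)$, and the Bernoulli constant $E(z)$. The *data* are $\theta=(a,b,e)$, where
$$a=\rho U^2,\qquad b=g\rho,\qquad e=E-\tfrac a2-bz-\textstyle\int_z^1b .$$
Let $\Theta_M$ be the set of measurable data with $M^{-1}\le a\le M$ and $|b|,|e|\le M$. Put
$$f(p,q)=\frac{p^2+q^2}{2(1+q)},\qquad Df=(f_1,f_2)=\Big(\frac p{1+q},\ \frac12-\frac{1+p^2}{2(1+q)^2}\Big).$$
The Hessian $D^2f$ is positive definite for $q>-1$, and $D^2f(0)=I$.

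By Bernoulli's law the pressure is $P=\Pi+\int_z^1b$, where $\Pi=af_2(\nabla w)-bw+e$. The free-surface Euler equations become
$$\partial_x\big(af_1(\nabla w)\big)+\Pi_z+bw_z=0,\qquad w|_{z=0}=0,\qquad \Pi|_{z=1}=0. \tag{1.1}$$
This is the height equation used in [CW, CWW]. A *solution* is a Lipschitz function $w$, vanishing on the bed and with $\operatorname{ess\,inf}(1+w_z)>0$, such that
$$\langle\mathcal F(w,\theta),\psi\rangle:=\int_S aDf(\nabla w)\cdot\nabla\psi-b(w\psi)_z+e\psi_z=0$$
for all $\psi\in H^1(S)$ of bounded support vanishing on the bed. It is *laminar* if $w_x\equiv0$.

Bernoulli's law can be solved for $w_z$:
$$m:=\frac{a(1+w_x^2)}{(1+w_z)^2}=a+2(e-bw-\Pi),\qquad w_z=Q(w_x,w,\Pi;\theta):=\sqrt{\frac{a(1+w_x^2)}{a+2(e-bw-\Pi)}}-1. \tag{1.2}$$

For $L<\infty$, an *$L$-wave* is a solution that is even and $2L$-periodic in $x$. An *$\infty$-wave*, or solitary wave, is an even solution with $e=0$ that tends uniformly to $0$ as $|x|\to\infty$. The data are *supercritical* if, for some $\nu>0$,
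$$\int_0^1a\psi'^2-b(\psi^2)'\ge\nu\int_0^1\psi'^2\qquad\text{for all }\psi\in H^1(0,1)\text{ with }\psi(0)=0. \tag{1.3}$$
We always take $\nu\le\inf a$.

For a symmetric matrix field $A$ define
$$B_A(u,\psi)=\int A\nabla u\cdot\nabla\psi-b(u\psi)_z .$$
The linearization $B_w$ at $w$ corresponds to $A=aD^2f(\nabla w)$. Let $H_L$ be the space of even $H^1$ functions vanishing on the bed, taken periodic on one period cell if $L<\infty$ and on $S$ if $L=\infty$. An $L$-wave is *nondegenerate* if $B_w$ has trivial kernel in $H_L$ and, when $L=\infty$, its data are supercritical.

### 1.3. Results

We compare waves through their streamlines and pressures:
$$d_k(w,\tilde w)=\sum_{j\le k}\|\partial_x^j(w-\tilde w)\|_\infty+\|\partial_x^j(\Pi-\tilde\Pi)\|_\infty .$$

**Theorem 1.** Let $0<L\le\infty$, let $w_*$ be a nondegenerate $L$-wave with data $\theta_*\in\Theta_M$, and let $0<\delta<\operatorname{ess\,inf} m_*$. There are $\eta,\eta'>0$ with the following property. Suppose $\theta\in\Theta_M$, with $e=0$ if $L=\infty$, satisfies $\|\theta-\theta_*\|_{L^1}<\eta$ and
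$$a+2(e-bw_*-\Pi_*)\ge\delta\quad\text{a.e. in }S. \tag{1.4}$$
Then there is exactly one $L$-wave $w_\theta$ with data $\theta$ and $d_1(w_\theta,w_*)<\eta'$. It is nondegenerate. For any two such data and every $k$,
$$d_k(w_\theta,w_{\tilde\theta})\le C_k\|\theta-\tilde\theta\|_{L^1}, \tag{1.5}$$
$$|\partial_x^k\nabla(w_\theta-w_{\tilde\theta})|+|\partial_x^k\nabla(\Pi_\theta-\Pi_{\tilde\theta})|\le C_k\big(|\theta(z)-\tilde\theta(z)|+\|\theta-\tilde\theta\|_{L^1}\big)\quad\text{a.e.} \tag{1.6}$$
If $\theta_*$ has bounded variation, then also
$$d_k(w_\theta,w_*)\le C_k\Big(\sup_z\Big|\int_0^z(\theta-\theta_*)\Big|+\|\theta-\theta_*\|_{L^2}^2\Big). \tag{1.7}$$

By (1.2), some condition like (1.4) is necessary: the new fluid must have enough energy to follow the old streamlines. The condition is automatic when $\|\theta-\theta_*\|_\infty$ is small, and also in case (a) below.

Call data *$N$-layered* if they are constant on each interval of a partition of $(0,1)$ into at most $N$ intervals. Then $\rho$ and $E$ are constant in each layer, so the flow there is homogeneous and irrotational.

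**Corollary 2.** Let $w_*$ be a nondegenerate $L$-wave.

(a) Suppose $\theta_*=(\rho_*U^2,g\rho_*,0)$, with $U\in C[0,1]$ positive and $\rho_*$ nonincreasing. Among nonincreasing densities with fixed positive upper and lower bounds, Theorem 1 applies to $(\rho U^2,g\rho,0)$ for every $\rho$ near $\rho_*$ in $L^1$. In particular, replacing density jumps by monotone pycnoclines of width $\sigma$ changes the wave by $O(\sigma)$ in each $d_k$.

(b) If $\theta_*\in BV$, then for large $N$ there are $L$-waves $w_N$ with $N$-layered data and $d_k(w_N,w_*)\le C_kN^{-2}$. The data are cell averages of $\theta_*$, so stable stratification is preserved.

(c) Suppose $\theta_*=(c^2\rho,g\rho,0)$ with $\rho\in C^1[0,1]$ and $\rho'<0$, and suppose $0\le w_*\not\equiv0$. Then every solution $w$ with $N$-layered data satisfies $\|w-w_*\|_\infty\ge c_*N^{-2}$, where $c_*>0$ depends only on $w_*$.

The next two theorems verify nondegeneracy. In both, $\rho$ is **any** nonincreasing function and $U$ is **any** measurable function, each bounded above and below by positive constants. The data are
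$$\theta_\lambda=(a,\lambda\rho,0),\qquad a=\rho U^2 .$$
They describe the upstream relative speed $FU$, with $\lambda=g/F^2$. Let $\mu$ be the positive measure on $(0,1]$ with $\mu([z,1])=\rho(z)$ a.e., so that $\int\rho\psi'\,dz=\int\psi\,d\mu$ when $\psi(0)=0$. The data are supercritical exactly when
$$\lambda<\lambda_c:=\min_{\psi(0)=0}\ \int_0^1a\psi'^2\,dz\Big/\int\psi^2\,d\mu .$$

**Theorem 3.** There is $\delta_0>0$ such that the following holds for $0<\lambda<\lambda_c$. Every non-laminar solution with $\|\nabla w\|_\infty\le\delta_0$ that is $2L$-periodic, or tends to $0$ at infinity ($L=\infty$), is a translate of a nondegenerate $L$-wave.

**Theorem 4.** There is a continuous curve $(w(s),\lambda(s))$, $s>0$, of solitary waves with $0<\lambda(s)<\lambda_c$. It tends to $(0,\lambda_c)$ as $s\to0$ and has the following properties.

(a) $w_x<0$ for $x>0$ and $0<z\le1$.

(b) As $s\to\infty$, $\operatorname{ess\,sup} w_z\to\infty$, and the essential infimum of the horizontal relative speed $FU/(1+w_z)$ tends to $0$.

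(c) Outside a closed discrete set $\Sigma\subset(0,\infty)$, the wave $w(s)$ is nondegenerate. It is then also a locally uniform limit, together with its gradient, of nondegenerate $L$-waves with the same data as $L\to\infty$.

(d) If $U\in BV$, every wave on the curve is a $W^{1,\infty}$ limit of solitary waves with $N$-layered data. For $s\notin\Sigma$ the error in each $d_k$ is $O(N^{-2})$.

**What is new.** Theorems 1 and 3 cover the waves of [CW], and (1.6) improves $W^{1,r}$ to $W^{1,\infty}$ (see the remark in §3). Theorem 1 addresses both questions of [CW], allows the reference density to jump, and allows the jumps to move. Theorem 4 shows that it applies to periodic and solitary waves arbitrarily close to stagnation. Theorem 4 also removes all smoothness assumptions from the existence theorems of [CWW, S]. No rate is claimed for $s\in\Sigma$, and the constants are not claimed to be uniform in $s$.

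The proofs do not rely on [CW]. In particular we do not use its null-space lemma, which in the 2014 preprint is stated on a space containing the null vector $\partial_xw_*$.

## 2. Estimates independent of the smoothness of the data

Let $S_t^R=(t-R,t+R)\times(0,1)$ and $|v|_p=\sup_t\|v\|_{L^p(S_t^1)}$. The norm
$$\|v\|_{\mathcal A}=\|v\|_\infty+|v_x|_4+|v_{xx}|_2$$
defines a Banach algebra $\mathcal A$. Let $X$ consist of the functions $u$ that vanish on the bed and have $\nabla u\in\mathcal A^2$. Let $Y$ consist of the functionals $[G]:\psi\mapsto\int G\cdot\nabla\psi$ with $G\in\mathcal A^2$, under the quotient norm. Zeroth-order terms are included, because $\int v\psi=\int(\int_z^1v)\psi_z$.

The spaces $X_L,Y_L$ are defined in the same way, with $u,G_2$ even and $G_1$ odd. If $L<\infty$ we require $2L$-periodicity. If $L=\infty$ we require the local norms on $S_t^1$ to tend to $0$ as $|t|\to\infty$.

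Since $Df$ is rational, $\mathcal F(\cdot,\theta):X_L\to Y_L$ is analytic where $\inf(1+w_z)>0$ (with $e=0$ if $L=\infty$). Its derivatives are bounded in terms of $M$, $\|w\|_X$ and $\inf(1+w_z)$.

The next lemma estimates the conormal flux rather than $u_z$. This device is familiar from the theory of laminates; see [D].

**Lemma 5.** Let $\Lambda^{-1}\le A\le\Lambda$ and $|b|\le\Lambda$. Let $u\in H^1_{\rm loc}(\bar S)$ vanish on the bed and solve $B_Au=[G]$. There is $r=r(\Lambda)>2$ such that the following hold, with norms over $S_t^1$ on the left and over $S_t^2$ on the right.

(a) $\|\nabla u\|_p\le C(\|u\|_2+\|G\|_p)$ for $p\in\{2,r\}$.

(b) If $A_x$ is bounded, then $\|\nabla u\|_\infty+\|\nabla u_x\|_r\le C(\|u\|_2+\|G\|_\infty+\|G_x\|_r)$.

(c) If $A_x$ and $A_{xx}$ are bounded, then $\|\nabla u\|_{\mathcal A}\le C(\|u\|_2+\|G\|_{\mathcal A})$.

(d) If all $x$-derivatives of $A$ are bounded, then $\|\partial_x^k\nabla u\|_\infty\le C_k\big(\|u\|_2+\sum_{j\le k+1}\|\partial_x^jG\|_\infty\big)$.

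The constants depend only on the stated bounds.

*Proof.* Part (a) is Caccioppoli's inequality and Meyers' interior estimate [M], after odd reflection across $z=0$ and even reflection across $z=1$. The lower-order terms can be moved to the right side because $H^1\subset L^r$ and $L^2\subset W^{-1,r}$ in two dimensions.

For the other parts we work on nested rectangles and justify differentiation in $x$ by difference quotients. We have $B_Au_x=[G_x-A_x\nabla u]$. The flux $\sigma=(A\nabla u-G)_2-bu$ satisfies
$$\sigma_z=-\partial_x(A\nabla u-G)_1-bu_z,\qquad u_z=(\sigma+G_2+bu-A_{21}u_x)/A_{22}.$$

In case (b), part (a) gives $\nabla u_x\in L^r$. Hence $u,u_x,\sigma\in W^{1,r}\subset L^\infty$, and so $u_z\in L^\infty$.

In case (c), part (a) gives $\nabla\partial_x^ju\in L^2$ for $j\le2$. Thus each $v\in\{u,u_x,\sigma\}$ has $v,v_x\in H^1$. It follows that $v_x\in L^4$, and that $v\in H^1_xH^1_z\subset L^\infty$. So $v\in\mathcal A$, and then $u_z\in\mathcal A$.

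For (d), apply (b) inductively to $\partial_x^ku$, whose source is $\partial_x^kG-\sum_{j\ge1}\binom kj\partial_x^jA\,\nabla\partial_x^{k-j}u$. Step $k\ge 1$ needs only $\partial_x^jA\in L^\infty$ for $j\le k$ and $\partial_x^{k+1}A\in L^r$. ∎

From now on, $\mathcal K$ denotes a compact convex subset of $\{q>-1\}$ with $0$ in its interior.

**Lemma 6.** A solution with $\theta\in\Theta_M$ and $\nabla w\in\mathcal K$ satisfies
$$\|\partial_x^k\nabla w\|_\infty+\|\partial_x^k\nabla\Pi\|_\infty\le C(k,M,\mathcal K)\quad\text{for all }k.$$
If $e=0$, then also $\|\partial_x^k\nabla w\|_{L^\infty(S_t^1)}\le C\|w\|_{L^2(S_t^2)}$.

*Proof.* Let $A=aD^2f(\nabla w)$, and let $D_\tau$, $0<\tau\le1$, be the difference quotient in $x$. Lemma 5(a), applied to $D_\tau w$, gives $|\nabla w_x|_r\le C$ and $B_Aw_x=0$. Moreover
$$\Pi_x=(A\nabla w_x)_2-bw_x,\qquad \Pi_z=-(A\nabla w_x)_1-bw_z, \tag{2.1}$$
so $|\nabla\Pi|_r\le C$.

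Put $T=1+\|D_\tau\nabla w\|_\infty$, which is finite. Then $|D_\tau A|\le CT$ and
$$B_AD_\tau w_x=[-D_\tau A\,\nabla w_x(\cdot+\tau)].$$
By Lemma 5(a) and (2.1), both $v=D_\tau w_x$ and $v=D_\tau\Pi$ satisfy $|v|_r\le C$ and $|\nabla v|_r\le CT$. The Gagliardo–Nirenberg inequality gives $\|v\|_\infty\le CT^{2/r}$. By (1.2), $T\le CT^{2/r}$. Thus $T\le C$ uniformly in $\tau$, and $A_x$ is bounded.

Now run the induction of Lemma 5(d) with $u=w_x$. Each step supplies the bounds on $A$ needed for the next. The bounds on $\Pi$ follow from (2.1).

If $e=0$, then
$$B_{\bar A}w=0,\qquad \bar A=a\int_0^1D^2f(t\nabla w)\,dt, \tag{2.2}$$
and Lemma 5(d) gives the last assertion. ∎

In particular, every $L$-wave belongs to $X_L$.

**Lemma 7.** Let $A$ be as in Lemma 5(c), with even diagonal entries and odd off-diagonal entries, and $2L$-periodic if $L<\infty$.

(a) If $\|u\|_{H_L}\le C_0\|B_Au\|_{H_L^*}$ for all $u\in H_L$, then $B_A:X_L\to Y_L$ is invertible. The inverse is bounded in terms of $C_0$, the coefficient bounds and $\min(L,1)$.

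(b) Let $L=\infty$. Assume (1.3), and assume $|A-aI|\le\nu/2$ for $|x|\ge R$. Then there are $c>0$ and an even $\chi\in C_c^\infty(\mathbb R)$, depending only on $\nu,\Lambda,R$, such that
$$B_A(u,u)+\int\chi u^2\ge c\|u\|_{H^1}^2 \tag{2.3}$$
for all $u\in H^1(S)$ vanishing on the bed. Moreover $B_A:X_\infty\to Y_\infty$ is Fredholm of index $0$, and its kernel lies in $H_\infty$.

*Proof.* (a) By symmetry, $B_A:H_L\to H_L^*$ is invertible. If $\omega(x)>0$ is even and $|\omega'|\le\kappa\omega$, then the form $B_A(\omega^{-1}u,\omega\psi)$ differs from $B_A$ by $O(\kappa)$. It is therefore invertible for small $\kappa$.

Take $\omega_t=\exp(-\kappa||x|-t|)$ for $|x|\le L$ and $0\le t<L$. The corresponding weighted spaces coincide as sets. We obtain a unique solution of $B_Au=[G]$ in this space, with $\|\omega_tu\|_{H^1}\le C\|\omega_tG\|_2$ for every $t$. Lemma 5(c) finishes the proof.

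(b) Inequality (2.3) holds on each vertical segment separately. For $|x|\ge R$ it follows from (1.3), and for $|x|\le R$ from Young's inequality.

Lemma 5 and part (a) are unaffected by a smooth zeroth-order coefficient $\chi(x)$, so $B_A+\chi$ is invertible. The map $u\mapsto\chi u$ is compact from $X$ to $\mathcal A$ by Rellich's theorem. This gives the Fredholm property. If $B_Au=0$, then $u=(B_A+\chi)^{-1}(\chi u)\in H_\infty$. ∎

By (2.2) and Lemma 6, a supercritical solitary wave therefore has $w,w_x\in H^1(S)$.

## 3. Proof of Theorem 1

The gradients of $w_\theta$ and $w_*$ need not be uniformly close. We therefore linearize at an approximate solution that keeps the old pressure and lets $w_z$ adjust to the new data:
$$v_\theta(x,z)=\int_0^zQ\big(w_{*x}(x,s),w_*(x,s),\Pi_*(x,s);\theta(s)\big)\,ds .$$
By (1.4) and Lemma 6, $v_\theta\in X_L$. Its gradient lies in a fixed $\mathcal K$ and has uniformly bounded $x$-derivatives of every order.

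**Step 1: the residual.** Let $D$ be either $\|\theta-\theta_*\|_{L^1}$ or, if $\theta_*\in BV$, the bracket in (1.7). Write $O(D)$ for a function each of whose $x$-derivatives, including the zeroth, is bounded by a constant times $D$.

Consider $Q$, $af_1(w_{*x},Q)$ and $bQ$, evaluated at $(w_{*x},w_*,\Pi_*)(x,z)$ and at a variable $\vartheta=(a,b,e)\in\mathbb R^3$. Let $\Phi(x,z,\vartheta)$ be any $x$-derivative of one of these. We claim that
$$\Big|\int_0^z\Phi(x,s,\theta(s))-\Phi(x,s,\theta_*(s))\,ds\Big|\le CD. \tag{3.1}$$
Condition (1.4) is affine in $\theta$, so $\Phi$ has bounded $\vartheta$-derivatives along the segment from $\theta_*(s)$ to $\theta(s)$. This proves (3.1) for the first choice of $D$.

For the second choice, the integrand equals
$$\partial_\vartheta\Phi(x,s,\theta_*(s))\cdot(\theta-\theta_*)+O(|\theta-\theta_*|^2).$$
The first factor has bounded variation in $s$, uniformly in $x$, because every $\partial_x^jw_*$ and $\partial_x^j\Pi_*$ is Lipschitz. Integration by parts proves (3.1).

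It follows that $v=v_\theta$ satisfies $v=w_*+O(D)$. By the definition of $Q$,
$$af_2(\nabla v)-bv+e=\Pi_*+O(D).$$
By (3.1) and equation (1.1) for $w_*$,
$$\int_z^1\partial_x(af_1(\nabla v))+bv_z=\Pi_*+O(D).$$
Let $\mathcal G$ be the difference of these two left sides. Then
$$\mathcal F(v_\theta,\theta)=[(0,\mathcal G)],\qquad \mathcal G=O(D). \tag{3.2}$$

**Step 2: uniform invertibility.** We claim that for small $\eta$,
$$\|u\|_{H_L}\le C\|B_{v_\theta}u\|_{H_L^*}. \tag{3.3}$$

First let $L=\infty$. Then (1.3) holds uniformly for $\theta$ near $\theta_*$. Otherwise there are $\theta_n\to\theta_*$ in $L^1$ and $\psi_n\rightharpoonup\psi$ with $\|\psi_n'\|_2=1$, for which the left side of (1.3) has nonpositive upper limit. We have $\psi_n\to\psi$ uniformly, $\sqrt{a_n}\psi_n'\rightharpoonup\sqrt{a_*}\psi'$ and $b_n\psi_n'\rightharpoonup b_*\psi'$. Lower semicontinuity gives $\psi=0$. Then $\int a_n\psi_n'^2\to0$, a contradiction.

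Also, $\nabla v_\theta\to0$ as $|x|\to\infty$, uniformly in $\theta$, since $Q(0,0,0;\theta)=0$. So (2.3) holds uniformly. For $L<\infty$ it holds with a constant $\chi$.

Suppose (3.3) fails. Then there are $\theta_n\to\theta_*$ in $L^1$ and a.e., and unit vectors $u_n\rightharpoonup u$ in $H_L$, with $B_{v_{\theta_n}}u_n\to0$. The coefficients converge boundedly and a.e. to those of $B_{w_*}$. Hence $B_{w_*}u=0$, and $u=0$ by nondegeneracy. Then $u_n\to0$ in $L^2_{\rm loc}$, contradicting (2.3).

Note that (3.3) survives a uniformly small $L^\infty$ change of the matrix.

**Step 3: existence and uniqueness.** By (3.2), (3.3) and Lemma 7(a), the map
$$u\mapsto u-B_{v_\theta}^{-1}\mathcal F(v_\theta+u,\theta)$$
is a contraction of a small ball in $X_L$ when $\eta$ is small. Its fixed point gives a wave $w_\theta=v_\theta+u$ with $\|u\|_X\le C\|\mathcal G\|_{\mathcal A}\le CD$. This wave is nondegenerate by Step 2.

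The correction solves $B_Au=-[(0,\mathcal G)]$, where $A$ is the average of $aD^2f$ along the segment from $\nabla v_\theta$ to $\nabla w_\theta$. Lemmas 6 and 5(d) give $\nabla u=O(D)$. With Step 1, this yields $d_k(w_\theta,w_*)\le C_kD$, which includes (1.7).

Let $\tilde w$ be another wave with data $\theta$ and $d_1(\tilde w,w_*)<\eta'$. By (1.2), $\|\nabla\tilde w-\nabla v_\theta\|_\infty\le C(\eta+\eta')$. So $\tilde w-w_\theta\in H_L$ solves a homogeneous linear equation to which (3.3) applies, and it vanishes. We fix $\eta'$ small and then take $\eta\ll\eta'$.

**Step 4: two sets of data.** Repeat Steps 1 and 3 with $(w_\theta,\theta)$ as the reference wave and $\tilde\theta$ as the new data. Condition (1.4) holds with $\delta/2$, and the constants of Lemma 6 are uniform. The new approximate solution has gradient within $C\eta$ of $\nabla v_{\tilde\theta}$, so (3.3) holds for it too.

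We obtain a wave within $C_k\|\theta-\tilde\theta\|_{L^1}$ of $w_\theta$ in $d_k$. By uniqueness it is $w_{\tilde\theta}$. This proves (1.5). Estimate (1.6) follows from (1.5), (1.2) and (1.1). ∎

**Remark (the setting of [CW]).** Nondegeneracy is invariant under bi-Lipschitz relabelling of the streamlines. Label them by the normalized pseudo stream function, as in [CW]. Then $a$ is constant, $b=g\rho$, and $e$ depends Lipschitz continuously on $\rho$ in both $L^\infty$ and $L^1$. So (1.6) bounds the changes of height and pressure in $W^{1,\infty}$ by $C\|\rho-\rho_*\|_\infty$. The $C^{1,\alpha}$ estimate inside smooth layers follows from (1.2).

Elevation also persists. Use the labelling with $e=0$, and suppose $L<\infty$ and $w_*>0$ for $z>0$. The negative part of the new wave is supported in a thin strip along the bed, where $B_{\bar A}$ is coercive by Poincaré's inequality. Testing (2.2) with it shows that it vanishes.

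## 4. Proof of Corollary 2

(a) The left side of (1.4) is $J(\rho(z),x,z)$, where $J(t,x,z)=t(U^2-2gw_*)-2\Pi_*$. This function is affine in $t$, and it is continuous in $(t,z)$ uniformly in $x$. At the one-sided limits of $\rho_*$ we have $J(\rho_*(z\pm),x,z)\ge m_0:=\operatorname{ess\,inf} m_*$.

Let $\rho_n\to\rho_*$ in $L^1$, $z_n\to z$ and $\rho_n(z_n)\to t$. It suffices to bound $J(t,\cdot,z)$ below by a fixed positive number.

- If $0<z<1$, monotonicity gives $t\in[\rho_*(z+),\rho_*(z-)]$, so $J\ge m_0$.
- If $z=0$, then $t\ge\rho_*(0+)$ and $w_*=0$, so again $J\ge m_0$.
- If $z=1$, then $\Pi_*=0$, so $J\ge m_0t/\rho_*(1-)$.

(b) Divide the range of the increasing function $z\mapsto z+\operatorname{Var}(\theta_*;[0,z])$ into $N$ equal parts. Their preimages partition $(0,1)$ into intervals of length at most $C/N$, on each of which $\theta_*$ oscillates by at most $C/N$.

The cell average $\theta_N$ satisfies $\|\theta_N-\theta_*\|_\infty\le C/N$, so (1.4) holds for large $N$. The primitive of $\theta_N-\theta_*$ vanishes at the partition points, and is therefore $O(N^{-2})$. Now apply (1.7).

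(c) By Lemma 6, (1.1) and (1.2), a solution is $C^2$ wherever its data are $C^1$. For the given data, (1.1) reads
$$a\operatorname{div}Df(\nabla w_*)=-(\rho'/\rho)\Pi_* .$$
Integrating (1.1) over a period, or over $S$, gives $\int\Pi_*(x,0)\,dx=\iint bw_{*z}>0$. Thus $\Pi_*\not\equiv0$, and $|\operatorname{div}Df(\nabla w_*)|\ge c_1>0$ on some disc. Assume the sign is positive; the other case is symmetric.

Let $w$ have $N$-layered data. The disc contains a smaller disc, of radius $R=c_2/N$ and centre $Z_0$, that lies in a single layer. There $\operatorname{div}Df(\nabla w)=0$.

Suppose $\|w-w_*\|_\infty<\kappa R^2/2$. Then $w_*-w-\kappa|Z-Z_0|^2$ has an interior maximum in the smaller disc. At that point $|\nabla w-\nabla w_*|\le2\kappa R$ and $D^2w\ge D^2w_*-2\kappa I$. Hence
$$0=\operatorname{tr}\big(D^2f(\nabla w)D^2w\big)\ge c_1-C\kappa .$$
This is impossible for a small $\kappa$ depending only on $w_*$. ∎

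## 5. Small waves

We use a long-wave fixed point reduction, in the spirit of Friesecke and Pego [FP].

### 5.1. The linear problem

A minimizer $\phi$ for $\lambda_c$ exists by the direct method, and we may take $\phi\ge0$. It satisfies $a\phi'(z)=\lambda_c\int_{[z,1]}\phi\,d\mu$. Since $\mu(\{1\})>0$, it follows that $c\le\phi'\le C$. The eigenvalue is simple, because $(\phi,a\phi'-\lambda_c\rho\phi)$ solves a linear first-order system with bounded coefficients and $\phi(0)=0$. Normalize $\int a\phi^2=1$ and put
$$\beta=\int\phi^2d\mu,\qquad \gamma=\tfrac32\int a\phi'^3,\qquad \varepsilon^2=\beta(\lambda_c-\lambda).$$

Let $B^\varepsilon$ be the linearization at $w=0$. The equation is
$$B^\varepsilon w=[a\mathcal N(\nabla w)],\qquad \mathcal N(p,q)=\Big(\frac{pq}{1+q},\ \frac{p^2+q^2(3+2q)}{2(1+q)^2}\Big). \tag{5.1}$$
The form $B^\varepsilon$ is coercive with constant $c\varepsilon^2$. The proof of Lemma 7(a), with weights $\exp(-\kappa|x-t|)$, shows that $B^\varepsilon:X\to Y$ is invertible. Testing (2.2) with $\exp(-\kappa|x|)w$, for small $\kappa$, shows that
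$$\|\nabla w\|_\infty\ge c\varepsilon^2\quad\text{for every nonzero solution with }0<\lambda<\lambda_c. \tag{5.2}$$

Decompose $u=h(x)\phi(z)+u^\perp$, where $h=h_u=\int_0^1au\phi\,dz$. The critical form $B^0$ is the direct sum of $\int h'^2$ and a form that is $H^1$-coercive in $u^\perp$. Write $g_1=\int G_1\phi\,dz$ and $g_2=\int G_2\phi'\,dz$. If $u$ is Lipschitz and $B^0u=[G]$, then
$$h''=g_1'-g_2,\qquad \|\omega\nabla u^\perp\|_2\le C\|\omega G\|_2, \tag{5.3}$$
where $\omega=\exp(-\kappa|x-t|)$ and $\kappa>0$ is small and fixed. The inequality comes from testing with $\omega^2u^\perp$.

**Lemma 8.** Let $|A-aI|\le C\varepsilon^2$ and $|A_x|\le C$. If $\varepsilon$ is small, a Lipschitz solution of $B_Au=0$ with $h_u(t)=h_u'(t)=0$ for some $t$ is zero.

*Proof.* We have $B^0u=[G]$, with
$$G=(aI-A)\nabla u-\beta^{-1}\varepsilon^2\big(0,\ \rho u+\textstyle\int_z^1\rho u_z\big).$$
By Lemma 5(b), $\|\omega G\|_2+|g_1(t)|\le C\varepsilon^2\|\omega\nabla u\|_2$. Also $h'=g_1-g_1(t)-\int_t^xg_2$, and integration from $t$ is bounded on $L^2(\omega^2dx)$. With (5.3) this gives $\|\omega\nabla u\|_2\le C\varepsilon^2\|\omega\nabla u\|_2$. ∎

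Let $K=(1-\partial^2)^{-1}$, and let $K_\varepsilon=\varepsilon^2(\varepsilon^2-\partial^2)^{-1}$, which is convolution with $\frac\varepsilon2\exp(-\varepsilon|x|)$. Fix an even mollifier $j$ and define
$$J_\varepsilon G=\gamma K\big(g_2(\cdot/\varepsilon)\big),\qquad T_\varepsilon\alpha=\gamma^{-1}\phi(z)\,\big(j*\alpha(\varepsilon\,\cdot)\big)(x).$$
The maps $J_\varepsilon:L^\infty\to C_b^1(\mathbb R)$ and $T_\varepsilon:C_b(\mathbb R)\to X$ are uniformly bounded.

**Lemma 9.** For small $\varepsilon$,
$$\varepsilon^2(B^\varepsilon)^{-1}[G]=T_\varepsilon J_\varepsilon G+R_\varepsilon G,\qquad \|R_\varepsilon G\|_X\le C\varepsilon\|G\|_{\mathcal A}.$$

*Proof.* Let $B^\varepsilon u=[G]$ with $\|G\|_{\mathcal A}=1$. By (5.3),
$$\varepsilon^2h=K_\varepsilon\Big(g_2-g_1'-\frac{\varepsilon^2}\beta\int_0^1\rho(u^\perp\phi)_z\,dz\Big),\qquad |\nabla u^\perp|_2\le C\big(1+\varepsilon^2\|h\|_\infty+\varepsilon^2|\nabla u^\perp|_2\big).$$
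Hence $|\nabla u^\perp|_2\le C$ and $\varepsilon^2h=K_\varepsilon g_2+O(\varepsilon)$.

Put $k=j*K_\varepsilon g_2$. Then $\|k-K_\varepsilon g_2\|_\infty+\|k'\|_{C^2}\le C\varepsilon$. So the remainder $R_\varepsilon G=\varepsilon^2u-k\phi$ satisfies $|R_\varepsilon G|_2\le C\varepsilon$. Since
$$B^\varepsilon(k\phi,\psi)=\int a\phi k'\psi_x+\beta^{-1}\varepsilon^2\rho(k\phi\psi)_z,$$
we also have $\|B^\varepsilon R_\varepsilon G\|_Y\le C\varepsilon$. Apply Lemma 5(c). ∎

The positivity used next also underlies the Froude number bounds of [W, CWW].

**Lemma 10.** If $\varepsilon\le\varepsilon_0(\mathcal K)$, every solution with $\nabla w\in\mathcal K$ has $\|w\|_X\le C\varepsilon^2$.

*Proof.* Test (5.1) with $\omega\phi$, where now $\omega=\operatorname{sech}\varepsilon(x-t)$. After one integration by parts in $x$, the left side is at most $C\varepsilon^2\int\omega|\nabla w|$. On $\mathcal K$ we have $\mathcal N_2\ge c|\nabla w|^2$ and $|\mathcal N_1|\le C|\nabla w|^2$. So the right side is at least $(c-C\varepsilon)\int\omega|\nabla w|^2$. By Cauchy–Schwarz,
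$$\int\omega|\nabla w|^2\le C\varepsilon^3\quad\text{for every }t .$$
Lemma 6 now gives $\|w\|_X\le C\varepsilon^{3/2}$. Thus $G=a\mathcal N(\nabla w)$ satisfies $\|G\|_{\mathcal A}\le C\varepsilon^3$, and the displayed bound gives $\|J_\varepsilon G\|_\infty\le C\varepsilon^4$. By Lemma 9, $\varepsilon^2\|w\|_X\le C\varepsilon^4$. ∎

### 5.2. Reduction to a scalar equation

Write $w=\varepsilon^2W$ and $G_\varepsilon(W)=\varepsilon^{-4}a\mathcal N(\varepsilon^2\nabla W)$. Equation (5.1) is equivalent to
$$W=T_\varepsilon\alpha+V,\qquad \alpha=J_\varepsilon G_\varepsilon(W),\qquad V=R_\varepsilon G_\varepsilon(W).$$
On any fixed ball of the complexification of $X$, the map $G_\varepsilon$ is holomorphic and uniformly bounded for small $\varepsilon$. So for $\alpha$ in any fixed ball of complex $C_b^1$, the contraction principle solves the last equation. The solution $V=V_\varepsilon(\alpha)=O(\varepsilon)$ is holomorphic in $\alpha$.

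Then $\nabla W=(0,\gamma^{-1}\phi'\alpha(\varepsilon x))+O(\varepsilon)$ in $L^\infty$, and the equation for $\alpha$ becomes
$$\alpha=K(\alpha^2)+\mathcal R_\varepsilon(\alpha). \tag{5.4}$$
Here $\mathcal R_\varepsilon$ is holomorphic and is $O(\varepsilon)$ in $C_b^1$. By Cauchy's estimates, so is its derivative.

All these maps commute with translations and reflection, and they preserve decay. Kernels of the linearizations of (5.1) and (5.4) correspond bijectively. The function $\tilde\alpha=\gamma h_W(\cdot/\varepsilon)$ satisfies
$$\tilde\alpha=\alpha+\mathcal S_\varepsilon(\alpha), \tag{5.5}$$
where $\mathcal S_\varepsilon:C^1_b\to C_b$ and its derivative are $O(\varepsilon)$.

The limit of (5.4) is $\alpha''=\alpha-\alpha^2$. Its bounded solutions are $0$, $1$, the periodic orbits around $1$, and the translates of $\alpha_0(\xi)=\frac32\operatorname{sech}^2(\xi/2)$.

The bounded solutions of $-v''+(1-2\alpha_0)v=0$ are the multiples of the odd function $\alpha_0'$. So $I-2K(\alpha_0\,\cdot)$, a compact perturbation of the identity, is invertible on even decaying $C^1$ functions. Hence (5.4) has exactly one such solution in a fixed neighbourhood of $\alpha_0$, and it equals $\alpha_0+O(\varepsilon)$. It gives a nondegenerate solitary wave $w^\varepsilon$ with
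$$\nabla w^\varepsilon=\varepsilon^2\big(0,\gamma^{-1}\phi'\alpha_0(\varepsilon x)\big)+O(\varepsilon^3). \tag{5.6}$$

### 5.3. Nondegeneracy

By (5.2), the following proposition implies Theorem 3.

**Proposition 11.** If $\varepsilon\le\varepsilon_1(\mathcal K)$, every non-laminar $2L$-periodic solution with $\nabla w\in\mathcal K$ is a translate of a nondegenerate $L$-wave. Every nonzero decaying solution with $\nabla w\in\mathcal K$ is a translate of $w^\varepsilon$.

*Proof.* **Symmetry.** By Lemma 10, Lemma 8 applies to $w(t+\cdot)-w(t-\cdot)$. So $w$ is even about every critical point $t$ of $h_w$. Since $w$ is not laminar, these points are isolated.

By (5.2) and (5.4), $\|\alpha\|_\infty\ge c$ and $\alpha\ge-C\varepsilon$. So $h_w$ has a positive maximum, which we place at $0$. Then $h_w$ decreases strictly up to the next critical point $l$, and $2l$ is the minimal period of $w$. In the decaying case $l=\infty$.

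**Reduction to the minimal period.** Let $l<\infty$, and let $u\ne0$ be a bounded even solution of $B_wu=0$. By Lemma 8, the bounded solutions are spanned by $u$ and $w_x$, and they are parametrized by $(h(l),h'(l))$.

The solution with data $(1,0)$ is even about $l$. Since $w_x$ is odd about $l$, this solution is a multiple of $u+c\,w_x$ for some $c$. Its evenness about $l$ gives $u(\cdot+2l)=u-2c\,w_x$. Boundedness forces $c=0$. So it suffices to exclude even $2l$-periodic kernel elements.

**Limits.** Suppose the proposition fails along a sequence $\varepsilon_n\to0$. Let $\alpha_n$ be the corresponding solutions of (5.4), and put $\ell_n=\varepsilon_nl_n$. In the periodic case, let $v_n$ be even $2\ell_n$-periodic kernel elements with $\|v_n\|_\infty=1$. They are bounded in $C^1$ and satisfy $v_n=2K(\alpha_nv_n)+o(1)$.

Along a subsequence, $\alpha_n\to\alpha$ and $v_n\to v$ locally uniformly. The limits are even and bounded, $\alpha(0)=\max\alpha>0$, and
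$$\alpha''=\alpha-\alpha^2,\qquad \mathcal Lv:=-v''+(1-2\alpha)v=0 .$$
Recall that $\tilde\alpha_n=\alpha_n+o(1)$ decreases on $[0,\ell_n]$. There are three cases.

*Case 1: $\alpha=\alpha_0$.* Then $\ell_n\to\infty$, and monotonicity gives $\alpha_n-\alpha_0\to0$ uniformly on $|\xi|\le\ell_n$.

In the decaying case, (5.4) upgrades this to convergence in $C^1$. So the solution is $w^{\varepsilon_n}$, contrary to assumption.

In the periodic case $v=0$, since $v$ is even and bounded. Then $1=\|v_n\|_\infty\le2\|\alpha_nv_n\|_\infty+o(1)\to0$, a contradiction.

*Case 2: $\alpha$ is nonconstant, with minimal period $2\ell$.* Monotonicity and periodicity give $\ell_n\to\ell$. So $v$ is nonzero and $2\ell$-periodic. Write $\alpha'^2=\alpha^2-\frac23\alpha^3+c_0$. Direct computation gives
$$\mathcal L(\alpha-\alpha^2)=2\alpha'^2,\qquad \mathcal L(-6c_0+9\alpha-3\alpha^2-8\alpha^3)=60\,\alpha\,\alpha'^2 .$$
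Hence $\int_0^\ell v\,(\alpha-t)\,\alpha'^2=0$ for every constant $t$.

By Sturm's separation theorem, applied to $v$ and $\alpha'$, the function $v$ has exactly one zero $\xi_1$ in $(0,\ell)$. For $t=\alpha(\xi_1)$ the integrand has one sign and is not identically zero. This is a contradiction.

*Case 3: $\alpha\equiv1$.* We first show that $\alpha_n\to1$ uniformly. Otherwise $\tilde\alpha_n(\xi_n)=t\in(0,1)$ for some $\xi_n\le\ell_n$ with $\xi_n\to\infty$. The translates by $\xi_n$ converge to a bounded solution that equals $t$ at $0$ and is nonincreasing on $(-\infty,0]$. No such solution exists. In particular, $\ell_n<\infty$ for large $n$.

Next we show that $\ell_n\to\pi$. Let $\zeta_n$ be $\alpha_n-\alpha_n(\cdot+\ell_n)$ divided by its supremum norm. By (5.4), $\zeta_n$ is bounded in $C^1$ and $\zeta_n=2K\zeta_n+o(1)$. By (5.5), it is within $o(1)$ of a nonincreasing function on $[0,\ell_n]$. It is also even and $\ell_n$-antiperiodic. Hence $\zeta_n(0)\to1$, $\zeta_n(\ell_n)\to-1$, and $\zeta_n\to\cos$ locally. Together with monotonicity, this gives $\ell_n\to\pi$.

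Rescale the period to $2\pi$. On even $2\pi$-periodic $C^1$ functions near $1$, the holomorphic maps defining (5.4) converge uniformly to $\alpha\mapsto\alpha-K(\alpha^2)$. The derivative $I-2K$ at $1$ has kernel and cokernel spanned by $\cos\xi$.

Lyapunov–Schmidt reduction gives scalar holomorphic equations $\Gamma_n(t)=0$ for the coefficient $t$ of $\cos\xi$, with $\Gamma_n\to\Gamma$ uniformly near $0$. The functions $\Gamma_n$ are odd, by invariance under the shift by $\pi$. For the limit problem,
$$\alpha=1+t\cos\xi+t^2\big(-\tfrac12+\tfrac16\cos2\xi\big)+O(t^3),\qquad \Gamma(t)=\tfrac5{12}t^3+O(t^5).$$
By Hurwitz's theorem, $\Gamma_n$ has exactly three zeros near $0$, counted with multiplicity.

The zero $t_n$ corresponding to $\alpha_n$ tends to $0$. It is nonzero, since $\alpha_n$ is not invariant under the half-period shift. So the three zeros are $0$ and $\pm t_n$, and all are simple. The linearization at $\alpha_n$ is therefore injective, a contradiction. ∎

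By Proposition 11 and the implicit function theorem, $\varepsilon\mapsto w^\varepsilon\in X_\infty$ is continuous.

## 6. A velocity bound for rough data

The velocity bounds in [CWW, S] use derivatives of the density and the current. The following bound does not.

**Proposition 12.** Every solution with data in $\Theta_M$ satisfies $m\le C(M,\|w\|_\infty)$. Consequently, a bound $w_z\le R$ confines $\nabla w$ to a set $\mathcal K$ depending only on $M$ and $R$.

*Proof.* We work in the physical domain $\Omega$, the bi-Lipschitz image of $S$ under $(x,z)\mapsto(x,z+w)$. The physical derivatives are $\partial_x-w_x(1+w_z)^{-1}\partial_z$ and $(1+w_z)^{-1}\partial_z$.

By Lemma 6, the pressure $P$ and the flow angle $\tau=\arctan w_x$ are Lipschitz. In physical variables, (2.1) becomes
$$P_x=m\tau_y,\qquad P_y+b=-m\tau_x .$$
Since $\tau=0$ on the bed,
$$\int_\Omega m^{-1}\big(\nabla P+(0,b)\big)\cdot\nabla\psi=\int_\Omega\tau_y\psi_x-\tau_x\psi_y=0 \tag{6.1}$$
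for every Lipschitz $\psi$ of bounded support that vanishes on the free surface.

By (1.2), $|m+2P|\le k:=5M+2M\|w\|_\infty$. So on $\{P<-k\}$ we have $|P|\le m\le3|P|$ and $|b|\le m$. Put
$$Z=\log\max(1,-P/k).$$
This function vanishes near the free surface, where $P=0$. Extend it by zero above the surface. On $\{Z>0\}$ we have $\nabla P=-|P|\nabla Z$. Testing (6.1) with $\chi^2(Z-t)_+$, for a cutoff $\chi$ and $t\ge0$, gives
$$\int\chi^2|\nabla(Z-t)_+|^2\le C\int|\nabla\chi|^2(Z-t)_+^2+C\int_{\{Z>t\}}\chi^2, \tag{6.2}$$
with an absolute constant $C$.

Take $t=0$ and, by approximation, $\chi=\exp(-\kappa|x-x_0|)$. The depth is at most $1+\|w\|_\infty$. So for small $\kappa$, the vertical Poincaré inequality absorbs the first term on the right. Thus $\int\chi^2Z^2\le C(\|w\|_\infty)$, uniformly in $x_0$.

After even reflection across the bed, (6.2) holds in the whole plane. De Giorgi's local boundedness theorem [G, Ch. 7] states that (6.2), for all cutoffs and all $t\ge0$, implies $\sup_{B_1}Z\le C(1+\|Z\|_{L^2(B_2)})$ for concentric discs of radii $1$ and $2$. This bounds $-P$ from above, and hence $m$.

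Finally, $w_z\le R$ bounds $\|w\|_\infty$, and then $1+w_x^2\le C(1+w_z)^2$. ∎

## 7. Proof of Theorem 4

We follow the continuation scheme of [CWW], including its use of the flow force to exclude bores. A spectral argument replaces the Hopf lemmas used there for monotonicity. We need the following form of the Dancer–Buffoni–Toland theory.

**Theorem** ([CWW, Theorem 6.1]). Let $\mathcal U$ be an open subset of a Banach space with $0\in\partial\mathcal U$, and let $I=(0,t_1)$. Let $\mathcal F$ be a real-analytic map from $\mathcal U\times I$ to a Banach space, with $\mathcal F_w$ Fredholm of index $0$ at every zero. Suppose there is a continuous curve $\mathcal C_{\rm loc}=\{(w_t,t):0<t<t_0\}$ of zeros along which $\mathcal F_w$ is invertible, with $w_t\to0$ as $t\to0$.

Then $\mathcal C_{\rm loc}$ extends to a continuous curve $(w(s),t(s))$, $s>0$, of zeros. Near each point the curve has a real-analytic reparametrization, and for large $s$ it lies outside $\mathcal C_{\rm loc}$. Put
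$$\mathfrak n(s)=\|w(s)\|+\operatorname{dist}(w(s),\partial\mathcal U)^{-1}+\operatorname{dist}(t(s),\partial I)^{-1}.$$
Either $\mathfrak n(s)\to\infty$ as $s\to\infty$, or there are $s_n\to\infty$ such that $\mathfrak n(s_n)$ is bounded and $w(s_n)$ has no convergent subsequence.

We apply this with $t=\lambda_c-\lambda\in(0,\lambda_c)$,
$$\mathcal U=\{w\in X_\infty\setminus\{0\}:\inf(1+w_z)>0\},$$
and the local curve $w^\varepsilon$. Lemma 7(b) gives the Fredholm property.

**Step 1: monotonicity.** Let $H_+$ be the space of $H^1$ functions on $(0,\infty)\times(0,1)$ that vanish on $x=0$ and on $z=0$. For each wave on the curve, $w_x$ is a nonzero element of the kernel of $B_w$ in $H_+$. We claim that the following are equivalent:

1. $B_w\ge0$ on $H_+$.
2. $B_w$ is coercive on some closed hyperplane of $H_+$.

If (2) holds, then $w_x$ spans a complement of the hyperplane, and (1) follows.

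Suppose (1) holds, and let $u\ne0$ lie in the kernel. Then $B_w(|u|,|u|)=0$, so $|u|$ also lies in the kernel. With $A=aD^2f(\nabla w)$, this means
$$\int A\nabla|u|\cdot\nabla\psi=\lambda\iint|u|\psi\,d\mu\,dx\ge0\qquad\text{for }\psi\ge0 .$$
Reflect across $z=1$ and apply the strong maximum principle for weak supersolutions. The function $u$, which is continuous by Lemma 5(a), then has no zero in $(0,\infty)\times(0,1]$. So the kernel is one-dimensional, and (2.3) gives coercivity on its orthogonal complement. This proves (2), and it shows that $w_x$ has a strict sign.

Along the curve, (1) is a closed condition and (2) is open. So it is enough to check (2) for $w^\varepsilon$. Write $u=h\phi+u^\perp$, and use (5.6) and $f_{22}=1-3q+O(p^2+q^2)$. Young's inequality on the cross terms gives
$$B_{w^\varepsilon}(u,u)\ge\int_0^\infty(1-C\varepsilon)h'^2+\varepsilon^2\big(1-2\alpha_0(\varepsilon x)-C\varepsilon\big)h^2\,dx+c\|\nabla u^\perp\|_2^2 .$$
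The Dirichlet operator $-\partial^2+1-2\alpha_0$ on the half-line has essential spectrum $[1,\infty)$ and the positive null vector $-\alpha_0'$. So its form is $H^1$-coercive on the orthogonal complement of $\alpha_0'$. After rescaling, (2) holds for small $\varepsilon$ on the hyperplane $\int h(x)\alpha_0'(\varepsilon x)\,dx=0$.

Thus $w_x$ has a strict sign for every wave on the curve. In particular $w(0,1)$ never vanishes. It is positive on the local curve, hence everywhere. This proves (a), and also $w\ge0$.

**Step 2: the flow force.** For any solution, put
$$\mathcal H(x)=\int_0^1a\big(f(\nabla w)-w_xf_1(\nabla w)\big)-\lambda\rho ww_z\,dz .$$
By Lemma 6 and (1.1), $\mathcal H'=\int_0^1(\Pi w_x)_z\,dz=0$. So $\mathcal H\equiv0$ for solitary waves. On the line $x=0$ this says
$$\int_0^1\frac{aw_z^2}{1+w_z}\,dz=\lambda\int w^2d\mu\le\frac\lambda{\lambda_c}\int_0^1aw_z^2\,dz .$$
Consequently,
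$$\lambda\ge\lambda_c/\operatorname{ess\,sup}(1+w_z). \tag{7.1}$$

We also claim that a laminar solution $W\ge0$ with $\mathcal H=0$ is zero. It satisfies $af_2(0,W')=\lambda\int_{[z,1]}W\,d\mu\ge0$, so $W'\ge0$. Testing its equation with $W$ gives $\int aW'f_2(0,W')=\lambda\int W^2d\mu$. Therefore
$$0=2\mathcal H=\int_0^1\frac{aW'^3}{2(1+W')^2}\,dz,$$
and $W=0$.

**Step 3: compactness.** Let $(w_n,\lambda_n)$ lie on the curve, with $\nabla w_n\in\mathcal K$ and $\lambda_n\to\lambda\in(0,\lambda_c)$. By Lemma 6, the functions $w_n$, $\partial_xw_n$ and $\Pi_n$ are uniformly Lipschitz. By (1.2), any sequence of translates therefore has a subsequence converging locally in $W^{1,\infty}$. The limit is a solution with $\mathcal H=0$.

Suppose $\max_zw_n(x_n,z)\ge c>0$ for some $x_n\to\infty$. Then a limit of $w_n(\cdot+x_n)$ is nonzero, nonnegative, and nonincreasing in $x$ on all of $\mathbb R$. Its limit as $x\to-\infty$ is a nonzero laminar solution $W\ge0$ with $\mathcal H=0$. This contradicts Step 2.

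So the $w_n$ decay uniformly in $n$, and a subsequence converges uniformly on $S$. Lemma 5(c), applied to the differences, gives convergence in $X_\infty$.

**Step 4: stagnation.** Proposition 12 and Step 3 exclude the second alternative of the continuation theorem. So $\mathfrak n(s)\to\infty$.

Suppose $w_z(s_n)\le R$ for some $s_n\to\infty$. By Proposition 12 and Lemma 6, $\|w(s_n)\|_X$ is bounded and $1+w_z(s_n)$ is bounded below. By (7.1), $\lambda(s_n)$ stays away from $0$. It also stays away from $\lambda_c$, since otherwise Proposition 11 would put the curve on $\mathcal C_{\rm loc}$ for arbitrarily large $s$. By (5.2), $\|w(s_n)\|_X$ stays away from $0$. Hence $\mathfrak n(s_n)$ is bounded, a contradiction.

So $\operatorname{ess\,sup} w_z\to\infty$. Since $F=(g/\lambda)^{1/2}$, inequality (7.1) gives
$$\operatorname{ess\,inf}\frac{FU}{1+w_z}\le C\big(\operatorname{ess\,sup}(1+w_z)\big)^{-1/2}\to0 .$$
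This proves (b).

**Step 5: nondegeneracy.** An analytic family of index-zero Fredholm operators on an interval is either nowhere invertible or invertible outside a discrete set. Apply this in each local analytic parametrization. Since $(0,\infty)$ is connected and $B_w$ is invertible on $\mathcal C_{\rm loc}$, the set $\Sigma$ of degenerate parameters is closed and discrete.

Let $w=w(s)$ with $s\notin\Sigma$. Choose an even $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $v_L$ be the $2L$-periodic extension of $\chi_0(x/L)w$. Since $w\in X_\infty$, we have $\|\mathcal F(v_L,\theta_\lambda)\|_{Y_L}\to0$ as $L\to\infty$.

Inequality (2.3) holds for $B_{v_L}$ on the period cell, uniformly in large $L$. If unit vectors $u_L\in H_L$ had $B_{v_L}u_L\to0$ along a sequence $L\to\infty$, their local weak limit would lie in the kernel of $B_w$ in $H_\infty$. It would vanish, contradicting (2.3).

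So Lemma 7(a) bounds $B_{v_L}^{-1}$ uniformly. The contraction argument of §3 gives nondegenerate $L$-waves $v_L+o(1)$ in $X$. This proves (c).

**Step 6: layered approximation.** If $U\in BV$, then $\theta_\lambda\in BV$. For $s\notin\Sigma$, statement (d) follows from Corollary 2(b) and (1.6). Every $s\in\Sigma$ is a limit of parameters outside $\Sigma$, so a diagonal argument completes the proof. ∎
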